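# Global strong solutions of the three-dimensional Navier–Stokes equations at the cost of the energy defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that blow-up for the three-dimensional Navier–Stokes equations on the torus can always be removed at a cost controlled by the loss of energy. For any $H^1$ datum and any smooth force, we construct smooth corrections that act on sets of times of vanishing measure and give strong solutions on the whole time interval. These solutions converge to a Leray–Hopf solution of the original problem. The squared $L^2_tH^{-1}_x$ norm of the corrections is asymptotically bounded by an absolute constant times the viscosity times the energy defect of that solution. Consequently, in the energy class of forces, generic energy equality, density of global regularity and generic uniqueness of Leray–Hopf solutions are equivalent. The proof places an eddy viscosity on space-time cones and then realizes its stress by Mikado flows. The estimate extends to the Cahn–Hilliard–Navier–Stokes system.

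## 1. Introduction

### 1.1. The system and the question of global existence

Fix $\nu,T>0$ and consider, on $\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$,
$$\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u(0)=u_0. \tag{1.1}$$
Data and forces are divergence free and have zero mean. The natural class of forces for the energy estimate is
$$\mathbb X=L^2(0,T;\mathbf H^{-1}).$$
For every $f\in\mathbb X$ there is a Leray–Hopf solution $u$. Its *energy defect*
$$\mathfrak D(u)=\tfrac12\|u_0\|_{L^2}^2+\int_0^T\langle f,u\rangle\,dt-\tfrac12\|u(T)\|_{L^2}^2-\nu\int_0^T\|\nabla u\|_{L^2}^2\,dt$$
is nonnegative, and it vanishes for strong solutions.

Finite-time blow-up with a smooth force was announced in [O]. In the opposite direction, Hernández-Santamaría, Majumdar and Wu-Zhang [HMW] proved that a correction on three Fourier frequencies, active for a short total time, always produces a global strong solution. Their corrections come with no bound on their size, and they repeatedly drive the solution into a fixed ball around zero. The corrected solution therefore says nothing about the prescribed problem.

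A correction that is small in $\mathbb X$ is different, since it supplies little energy and hardly changes a strong solution. This leads to the question studied here:

*How large, in the energy class, must a modification of the force be in order to ensure global strong existence?*

### 1.2. The energy defect and the main result

**Theorem 1.1.** *There is an absolute constant $C_*$ with the following property. Let $u_0\in\mathbf H^1$ and let $f$ be smooth on $[0,T]\times\mathbb T^3$. There exist a Leray–Hopf solution $u$ of (1.1), open sets $I_n\subset(0,T)$ with $|I_n|\to0$, and smooth corrections $\eta_n$ vanishing for $t\notin I_n$, such that:*

1. *the problem with force $f+\eta_n$ has a strong solution $u_n$ on $[0,T]$;*
2. *$u_n\to u$ in $L^2((0,T)\times\mathbb T^3)$;*
3. *the corrections satisfy*
$$\limsup_{n\to\infty}\|\eta_n\|_{\mathbb X}^2\le C_*\,\nu\,\mathfrak D(u). \tag{1.2}$$

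Fix $u_0\in\mathbf H^1$. Let $\mathcal S$ be the set of smooth forces for which (1.1) has a strong solution on $[0,T]$.

**Corollary 1.2.** *For every $f\in\mathbb X$ there is a Leray–Hopf solution $u$ of (1.1) such that*
$$\operatorname{dist}_{\mathbb X}(f,\mathcal S)^2\le C_*\,\nu\,\mathfrak D(u).$$

Thus a stable singularity must lose energy. If blow-up persists for all smooth forces within distance $r$ of $f$, then some Leray–Hopf solution loses at least $r^2/(C_*\nu)$ beyond its viscous dissipation.

**Theorem 1.3.** *For any open set $\mathcal O\subset\mathbb X$, the following are equivalent.*

* (a) *For a dense set of $f\in\mathcal O$, every Leray–Hopf solution satisfies $\mathfrak D(u)=0$.*
* (b) *The set $\mathcal S\cap\mathcal O$ is dense in $\mathcal O$.*
* (c) *For a residual set of $f\in\mathcal O$, the Leray–Hopf solution is unique, satisfies the energy equality at all times, and depends continuously on the force at $f$, in the norm of $L^\infty_tL^2_x\cap L^2_tH^1_x$.*

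In particular, if Leray–Hopf solutions with smooth forces satisfy the energy equality, then (1.1) is well posed in the Leray–Hopf class for a generic force.

**Remark 1.4.** Theorem 1.1 and Corollary 1.2 are unconditional. Theorem 1.3 is an equivalence, and we do not prove that (a) holds when $\mathcal O=\mathbb X$.

### 1.3. Relation with earlier work

The use of low-mode controls to continue strong solutions goes back to Shirikyan [S]; see also [GHM] and [HMW]. These works rest on the method of Agrachev and Sarychev [AS] and use large controls.

Small corrections were first studied by Fursikov [F]. He proved that the forces with a strong solution are dense in $L^q(0,T;H^{-1})$ for $q<4/3$; see also [T]. Sohr and von Wahl [SW] obtained density in $L^s_tL^p_x$ for $2/s+3/p>4$. These topologies are weaker than the energy topology, and the results give no uniqueness for nearby forces. Theorem 1.1 is an estimate in $\mathbb X$ itself. It contains Fursikov's theorem, because by Hölder's inequality $\eta_n\to0$ in $L^q(0,T;H^{-1})$ for any $q<2$, whatever the value of $\mathfrak D(u)$.

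Leray–Hopf solutions that satisfy the energy equality need not be unique [ABC]. In $L^1_tL^2_x$, forces causing non-uniqueness are dense [HZZ], and, assuming [O], so are forces causing blow-up [CCN]. Theorem 1.3 shows that, in $\mathbb X$, the energy equality nevertheless implies uniqueness generically.

The closest work on this link is that of Gess, Heydecker and Wu [GHW]. They deduce the energy equality from a time-reversible form of weak–strong uniqueness, and they approximate solutions in $L^4_{t,x}$ by regular ones in the sense of the action functional. We go in the converse direction and assume no extra integrability. The energy equality is known under Onsager's condition [CCFS], which allows solutions outside $L^4_{t,x}$. The preprint [MT] announces the existence of one weak solution with energy equality. We do not use it, and condition (a) concerns all solutions.

The Baire argument for (b)$\Rightarrow$(c) is the one used for the planar Euler equations by Lions [L] and Galeati [G]. Eddy viscosities are classical [Sm]. Mikado flows are due to Daneri and Székelyhidi [DS]. Their use along the flow, with a stress supported on separated time intervals, is due to Isett [I]; see also [BDSV].

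### 1.4. Main ideas and difficulties

Take $\nu=1$. An eddy of size $r$ and speed $U$ has energy $U^2r^3$ and turnover time $r/U$. Stopping it requires a stress of size $U^2$. If the force supplies this stress directly, its squared $\mathbb X$-norm is $Ur$ times the energy of the eddy, and the Reynolds number $Ur$ is unbounded.

The same stress is also produced by waves of amplitude $U$ and frequency $\lambda=(U/r)^{1/2}$. The force needed to create and remove these waves is the divergence of a stress of size $\lambda U$. Its squared $\mathbb X$-norm is $\lambda^2U^2r^3\cdot r/U=U^2r^3$, which is the energy of the eddy.

Three difficulties stand between this computation and (1.2).

* **The waves need a smooth background.** We first stop the eddies with a variable viscosity. Parabolic regularity then removes the smaller scales exactly where the stress is present.
* **Waves attached to different scales must not meet.** We support the viscosity on space-time cones and keep cones of different sizes disjoint. The boundary of a large cone moves quickly through the fluid, so it blocks the creation of small cones only briefly.
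* **No logarithm may be lost.** We control the velocity in $C^{3/4}$ rather than in the Lipschitz norm. All sums over scales are then geometric.

### 1.5. Outline of the paper

Section 2 fixes notation. Section 3 states the key construction and deduces the main results from it. Sections 4–6 build and estimate the eddy viscosity, and Section 7 replaces it by a force. Section 8 treats the Cahn–Hilliard–Navier–Stokes system and states an open problem.

## 2. Functional framework

We write $\mathbf L^2$ and $\mathbf H^s$ for the spaces of divergence-free fields with zero mean. The norm of $\mathbf H^{-1}$ is dual to $\|\nabla\cdot\|_{L^2}$. The Leray projector is $\Pi$, and $Sv=\frac12(\nabla v+\nabla v^T)$. Functions on $\mathbb T^3$ are identified with periodic functions on $\mathbb R^3$, and $G_\sigma$ is the heat kernel of $\mathbb R^3$.

A *strong solution* belongs to $C([0,T];\mathbf H^1)\cap L^2(0,T;\mathbf H^2)$. A *Leray–Hopf solution* is a weak solution in $C_w([0,T];\mathbf L^2)\cap L^2(0,T;\mathbf H^1)$ that satisfies the energy inequality on $[s,t]$ for $s=0$ and almost every $s$, and for all $t\ge s$. We use the following classical facts [RRS, T].

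* **(F1)** For $u_0\in\mathbf H^1$, strong solutions exist locally, and they are smooth for $t>0$ if $f$ is smooth. The forces with a strong solution on $[0,T]$ form an open subset of $L^2(0,T;\mathbf L^2)$, on which the solution depends continuously on the force.
* **(F2)** Let $u_n$ be Leray–Hopf solutions with datum $u_0$ and forces $f_n\rightharpoonup f$ in $\mathbb X$. A subsequence converges in $L^2_{t,x}$, in $C_w([0,T];\mathbf L^2)$ and weakly in $L^2_tH^1_x$ to a weak solution $u$ with force $f$. If $f_n\to f$ strongly, then $u$ is a Leray–Hopf solution and $\limsup\mathfrak D(u_n)\le\mathfrak D(u)$.
* **(F3)** If $U$ is a strong solution with force $F$, there is $C_F$ such that every Leray–Hopf solution $u$ with the same datum and force $f$ satisfies
$$\|u-U\|_{L^\infty_tL^2_x\cap L^2_tH^1_x}\le C_F\|f-F\|_{\mathbb X}.$$

We also use the following form of [DS, Lemmas 2.3 and 2.4].

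**Lemma 2.1.** *There are finitely many vectors $\xi_l\in\mathbb Z^3\setminus\{0\}$ and smooth functions $\gamma_l$ such that*
$$A=\sum_l\gamma_l(A)^2\,\xi_l\otimes\xi_l$$
*for every symmetric matrix $A$ with $|A-\mathrm{Id}|\le1/2$. There are also functions $\psi_l\in C^\infty(\mathbb T^3)$ with pairwise disjoint supports, mean zero and mean square one, such that $\xi_l\cdot\nabla\psi_l=0$.*

The fields $\psi_l\xi_l$ and $(\psi_l^2-1)\xi_l$ are divergence free and have zero mean. We write them as $\operatorname{curl}\Omega_l$ and $\operatorname{curl}\Theta_l$, with smooth periodic potentials.

## 3. From eddy viscosity to global strong solutions

The main results follow from the next statement, which is proved in Sections 4–7.

**Theorem 3.1.** *Let $\nu=1$ and let $u_0,f$ be smooth. For a sequence of parameters $\Gamma\to\infty$, there are a function $\kappa\ge0$ and a solution $v\in C([0,T];\mathbf H^3)\cap L^2(0,T;\mathbf H^4)$ of*
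$$\partial_tv+(v\cdot\nabla)v+\nabla p=\Delta v+\operatorname{div}(2\kappa Sv)+f,\qquad v(0)=u_0, \tag{3.1}$$
*with the following property. Put $\mathcal D=\int_0^T\!\int\kappa|Sv|^2$. There are an open set $I\subset(0,T)$ and fields $Z$ and $\eta\in L^2(0,T;\mathbf L^2)$, both vanishing for $t\notin I$, such that $v+\operatorname{curl}Z$ is a strong solution of (1.1) with force $f+\eta$. Moreover,*
$$\|\eta\|_{\mathbb X}^2\le C\mathcal D,\qquad |I|\le C\Gamma^{-4/7}\mathcal D,\qquad \|Z\|^2_{L^\infty_tL^2_x}+\|\operatorname{curl}Z\|^2_{L^2_{t,x}}\le C\Gamma^{-1}\mathcal D, \tag{3.2}$$
*where $C$ is an absolute constant.*

*Proof of Theorem 1.1.* The change of unknown $u(t)\mapsto\nu^{-1}u(t/\nu)$ reduces the statement to $\nu=1$. By (F1), we may follow the strong solution for a short time and then assume that $u_0$ is smooth.

The solution of (3.1) satisfies
$$\tfrac12\|v(t)\|_{L^2}^2+\int_s^t\|\nabla v\|_{L^2}^2+2\int_s^t\!\!\int\kappa|Sv|^2=\tfrac12\|v(s)\|_{L^2}^2+\int_s^t\langle f,v\rangle. \tag{3.3}$$
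Hence $\mathcal D$ and the energy norm of $v$ are bounded uniformly in $\Gamma$. By (3.2), $\eta$ is bounded in $\mathbb X$ and $|I|\to0$, so $\eta\rightharpoonup0$.

By (F2), a subsequence of $v+\operatorname{curl}Z$ converges to a weak solution $u$ with force $f$. The last estimate in (3.2) shows that $v\to u$ in $L^2_{t,x}$ and that $v(t)\rightharpoonup u(t)$ for every $t$. Also $v\rightharpoonup u$ in $L^2_tH^1_x$. Along a further subsequence, $v(s)\to u(s)$ in $L^2$ for almost every $s$.

Passing to the limit in (3.3), we find that $u$ is a Leray–Hopf solution. The choice $s=0$, $t=T$ gives
$$\limsup_{\Gamma\to\infty}2\mathcal D\le\mathfrak D(u).$$
Together with (3.2), this proves (1.2). Finally, (F1) allows us to replace each $\eta$ by a smooth correction with time support in $I$, changing the correction and the solution by arbitrarily little. ∎

*Proof of Corollary 1.2.* Choose smooth $f_k\to f$ in $\mathbb X$. Theorem 1.1 gives Leray–Hopf solutions $u^k$ with force $f_k$ such that $\operatorname{dist}(f_k,\mathcal S)^2\le C_*\nu\,\mathfrak D(u^k)$. Now apply (F2). ∎

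*Proof of Theorem 1.3.* Corollary 1.2 gives (a)$\Rightarrow$(b), and Baire's theorem gives (c)$\Rightarrow$(a).

Assume (b), and set
$$\mathcal G=\mathcal O\cap\bigcap_{k\ge1}\ \bigcup_{F\in\mathcal S}B_{\mathbb X}\Bigl(F,\frac1{k(1+C_F)}\Bigr).$$
This set is residual in $\mathcal O$. Let $f\in\mathcal G$. For each $k$, the force $f$ lies in one of these balls, with centre $F_k$ and strong solution $U_k$. By (F3), every Leray–Hopf solution whose force lies in that ball is within $1/k$ of $U_k$ in the energy norm. This proves uniqueness and continuity at $f$. Since $F_k\to f$, the energy equality for $U_k$ passes to the limit at every time. ∎

## 4. Construction of the eddy viscosity

From now on $\nu=1$. The construction involves three absolute constants, fixed in this order: a large $M$, a small $c_*$, and a large $K$. In Sections 4–6, the constants $C,c>0$ are absolute and independent of $K$. The parameter $\Gamma$ satisfies $K\Gamma T\in\mathbb N$ and is large in terms of the data.

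### 4.1. Scales and slots

For $\rho>0$ and $j\ge0$, set
$$\Lambda(\rho)=\Gamma\rho^{-1/4},\qquad r_j=100^{-4j},\qquad R_j=K^2r_j,\qquad \tau_j=\frac1{K\Lambda(r_j)}=\frac{100^{-j}}{K\Gamma}.$$
The quantity $\Lambda(\rho)$ is the largest strain that we allow at scale $\rho$. Let $J$ be the largest integer with $r_J^2\Lambda(r_J)>c_*$. The *levels* are $j=1,\dots,J$. They satisfy
$$r_j^2/\tau_j\ge Kc_*. \tag{4.1}$$

A *slot of level $j$* is an interval $[t_*-\tau_j,t_*+\tau_j]\subset[0,T]$ whose midpoint $t_*$ is an odd multiple of $\tau_j$ and whose distance from $\tau_{j-1}\mathbb Z$ is at least $12\tau_j$. Since $\tau_{j-1}=100\tau_j$, the slots have two properties.

* **(S1)** Every subinterval of $[0,T]$ of length $28\tau_j$ contains a slot of level $j$.
* **(S2)** If a slot of level $j$ meets a slot of level $i<j$, then it lies in one half of the latter, at distance at least $12\tau_j$ from the midpoint.

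### 4.2. Cones

A *cone* $\mathsf c$ of level $j$ is determined by a slot of level $j$, with midpoint $t_*$, and by a trajectory $X_{\mathsf c}$ of $v$ on that slot. On the slot we put
$$d_{\mathsf c}(x,t)=\max\Bigl\{-1,\ 1-\frac{|x-X_{\mathsf c}(t)|^2}{R_j^2}-\frac{|t-t_*|}{\tau_j}\Bigr\},$$
and we identify the cone with the set $\{d_{\mathsf c}>0\}$. The eddy viscosity is
$$\kappa=\sum_{\mathsf c}\frac{r_j^2}{\tau_j}\,(d_{\mathsf c})_+^3, \tag{4.2}$$
where $j$ is the level of $\mathsf c$ and each term is zero outside its slot.

The cones are chosen as time advances, using the averaged vorticity
$$Q(x,\sigma,t)=\bigl(e^{\sigma\Delta}\operatorname{curl}v(t)\bigr)(x).$$
Let $t_0$ be the initial time of a slot of level $j$.

* A point $x$ is *bad* if $|Q(x,\rho^2,t_0)|>\Lambda(\rho)/2$ for some $\rho\in[r_{j+1}/(16M),\,r_j/M]$.
* A point $x$ is *blocked* if $d_{\mathsf c}(x,t_0)>-5\tau_j/\tau_i$ for some cone $\mathsf c$ of level $i<j$ whose slot contains the present one.

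We choose a maximal $R_j/2$-separated set of points that are bad and not blocked. Each of them is the initial point $X_{\mathsf c}(t_0)$ of a new cone.

By (3.3), $\|v(t)\|_{L^2}\le E$, with $E$ independent of $\Gamma$. Hence $|Q(x,\rho^2,t)|\le CE\rho^{-5/2}$, and
$$|Q(x,\rho^2,t)|\le\Lambda(\rho)/2\qquad\text{for }\rho\ge\rho_*:=(2CE/\Gamma)^{4/9}. \tag{4.3}$$
For large $\Gamma$, every cone therefore has $R_j\le1$. Apart from this energy bound, the estimates below use only that $f$ has zero mean and that
$$\|f(t)\|_{C^2}\le\Gamma^2. \tag{4.4}$$

Between two consecutive initial times of slots, (3.1) and (4.2) form a parabolic system coupled to finitely many ordinary differential equations for the centres. The function $\kappa$ is bounded in $W^{3,\infty}$ independently of the positions of the centres. Thus
$$\frac d{dt}\|v\|_{H^3}^2+\|v\|_{H^4}^2\le C_\Gamma\bigl(1+\|v\|_{L^\infty}^2\bigr)\|v\|_{H^3}^2+C\|f\|_{H^2}^2.$$
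Galerkin's method gives a solution in $C_tH^3_x\cap L^2_tH^4_x$, which can be continued as long as $v$ is bounded.

### 4.3. Geometry under a Hölder bound

Define
$$q(t)=\sup_{x,\ \rho>0}\frac{|Q(x,\rho^2,t)|}{\Lambda(\rho)}.$$
This function is continuous, and $q(0)\le1/2$ for large $\Gamma$. Until Proposition 6.1 we work on an interval $[0,t_1]$ on which
$$q(t)\le1. \tag{H}$$
The heat characterization of $B^{-1/4}_{\infty,\infty}$ [BCD, Chapter 2] and the Biot–Savart law then give
$$|v(x,t)-v(y,t)|\le C\Gamma|x-y|^{3/4},\qquad \|v(t)\|_{L^\infty}\le C\Gamma. \tag{4.5}$$
We write $D_t=\partial_t+v\cdot\nabla$.

**Lemma 4.1.** *For $K$ large, the following hold.*

1. *A cone of level $j$ satisfies $|\nabla d_{\mathsf c}|\le3/R_j$ and $|D_td_{\mathsf c}|\le2/\tau_j$. Where $d_{\mathsf c}>-1$, it also satisfies $\operatorname{sgn}(t_*-t)\,D_td_{\mathsf c}\ge1/(2\tau_j)$.*
2. *The balls $B(X_{\mathsf c}(t),R_j)$ belonging to one slot have bounded overlap.*
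3. *Cones of different levels are disjoint.*

*Proof.* Where $d_{\mathsf c}>-1$ we have $|x-X_{\mathsf c}|<\sqrt2R_j$ and
$$D_td_{\mathsf c}=\frac{\operatorname{sgn}(t_*-t)}{\tau_j}-\frac{2(x-X_{\mathsf c})\cdot(v(x)-v(X_{\mathsf c}))}{R_j^2}.$$
By (4.5), the last term is at most $C\Lambda(R_j)=CK^{-3/2}/\tau_j$. This proves 1. The same bound shows that the centres of one slot remain $R_j/4$-separated, which proves 2.

For 3, let $\mathsf c'$ have level $j$, and let $\mathsf c$ have level $i<j$ and a slot containing that of $\mathsf c'$. The initial point of $\mathsf c'$ is not blocked. By 1, $d_{\mathsf c}(X_{\mathsf c'}(t),t)\le-\tau_j/\tau_i$ throughout the slot of $\mathsf c'$. On $B(X_{\mathsf c'}(t),R_j)$, the function $d_{\mathsf c}$ exceeds its value at the centre by at most $3R_j/R_i=3(\tau_j/\tau_i)^4$. It is therefore negative there. ∎

At a point lying in a cone of level $j$, write $r=r_j$, $R=R_j$, $\tau=\tau_j$, and set
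$$d=\Bigl(\sum_{\mathsf c}(d_{\mathsf c})_+^3\Bigr)^{1/3},\qquad m=rd^2,\qquad h=Rd.$$
Outside the cones we set $d=m=h=0$. The length $h$ is the scale on which $\kappa$ varies, and $m$ will be the scale on which $v$ is smooth.

By Lemma 4.1, $\max d_{\mathsf c}\le d\le C$ in the cones, and $h$ is $C$-Lipschitz in $x$ on the whole torus. In the cones we also have
$$\kappa=\frac{r^2d^3}{\tau}=\frac{m^2}{\tau d},\qquad |\nabla^nd|\le\frac{Cd}{h^n}\ \ (n\le3),\qquad \frac c\tau\le\operatorname{sgn}(t_*-t)\,D_td\le\frac C\tau. \tag{4.6}$$

## 5. Local estimates

### 5.1. Regularity in the cones

**Lemma 5.1.** *Let $(x,t)$ lie in a cone, and put $m=m(x,t)$ and $B=B(x,m)$. Then*
$$\sum_{n=1}^3m^{n-1}\|\nabla^nv(t)\|_{L^\infty(B)}+m^{5/2}[\nabla^3v(t)]_{C^{1/2}(B)}\le C\Lambda(m).$$

*Proof.* Let $Y$ be the trajectory through $(x,t)$. Set
$$\theta=\frac{c_0m^2}{1+\kappa(x,t)}\le c_0\tau d,$$
with $c_0$ a small absolute constant. Since $m/h\le CK^{-2}$, (4.6) shows that $d$ stays within a factor two of $d(x,t)$ on the cylinder $\{|x'-Y(t')|\le2m,\ t-\theta\le t'\le t\}$. In particular, this cylinder lies in the cones.

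For $|y|\le2$, $-1\le s\le0$ and $t'=t+\theta s$, define
$$V(y,s)=\frac{v(Y(t')+my,t')-v(Y(t'),t')}{\Gamma m^{3/4}},\qquad k(y,s)=\frac{\theta\,(1+\kappa)(Y(t')+my,t')}{m^2}.$$
By (4.5) and (4.6), we have $|V|\le C$ and $c\le k\le C$. The derivatives $\partial_sk$ and $\nabla^nk$, $n\le3$, are bounded by $C$. The vorticity $W=\operatorname{curl}V$ solves
$$\partial_sW-\operatorname{curl}\operatorname{div}(2kSV)=-\theta\Lambda(m)\operatorname{curl}\operatorname{div}(V\otimes V)+g.$$
Here $\theta\Lambda(m)\le Cd^{1/2}/K\le C$, and $|g|+|\nabla g|\le C$ by (4.4). The viscous term equals $k\Delta W$ plus terms of the form $\nabla k\,\nabla^2V$ and $\nabla^2k\,\nabla V$.

We claim that $W$ is bounded in $L^{10}_sW^{n,10}_y$ on successively smaller cylinders, for $n=0,1,2,3$. We use the $L^p$ theory of scalar parabolic equations [K].

For $n=0$, let $\zeta$ be a cutoff. Then $\partial_s(\zeta W)-\Delta(k\zeta W)$ is a sum of spatial derivatives, of order at most two, of bounded functions. The claim follows by duality from the $W^{2,1}_{10/9}$ estimate for $\partial_s+k\Delta$.

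Suppose that the claim holds for $n-1$. Since $-\Delta V=\operatorname{curl}W$, the field $V$ is locally bounded in $L^{10}_sW^{n,10}_y$. So is $V\otimes V$, because $V$ is bounded. Hence $\partial_sW-k\Delta W$ is locally bounded in $L^{10}_sW^{n-2,10}_y$, and the claim for $n$ follows.

The last step bounds $\nabla W$ in $W^{2,1}_{10}$. Thus $\nabla^2W$ is bounded in $C^{1/2}_y$, uniformly in $s$. Schauder's estimate for $-\Delta V=\operatorname{curl}W$ completes the proof. ∎

Put $\Sigma=2\kappa Sv$. Since $r^2/\tau=K\Gamma r^{7/4}$, Lemma 5.1 gives
$$|\Sigma|\le C\kappa\Lambda(m)=CK\Gamma^2r^{3/2}d^{5/2}\le C\Gamma^2h^{3/2},\qquad \kappa\le C\Gamma h^{7/4}. \tag{5.1}$$
At distance $\rho$ from the complement of the cones, the viscous stress is therefore no larger than the nonlinear stress $\Gamma^2\rho^{3/2}$ at scale $\rho$.

### 5.2. The averaged vorticity

**Lemma 5.2.** *There is an absolute constant $M\ge1$ such that*
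$$m(x,t)\ge M\rho/16\quad\Longrightarrow\quad|Q(x,\rho^2,t)|\le\Lambda(\rho)/4. \tag{5.2}$$
*There is an absolute constant $C_1$ such that, if $K\ge M^{1/2}$, $\rho\le1$ and $m(x,t)\le M\rho$, then*
$$\bigl|D_tQ-(1+\kappa(x,t))\,\partial_\sigma Q\bigr|(x,\rho^2,t)\le C_1\Lambda(\rho)^2. \tag{5.3}$$

*Proof.* We first show that $|Q(x,\rho^2,t)|\le C\Lambda(m)$ for every $\rho$, where $m=m(x,t)>0$. This implies (5.2) for large $M$.

For $\rho\ge m$, the bound is (H). For $\rho<m$, split the convolution with a cutoff at radius $m$. Lemma 5.1 bounds the inner part. In the outer part, subtract $v(x)$ from $v$ and integrate by parts. By (4.5), this part is at most
$$C\Gamma\int_{|z|\ge m/2}|z|^{3/4}\bigl(|\nabla G_{\rho^2}|+|z|^{-1}G_{\rho^2}\bigr)\,dz\le C\Lambda(m).$$

We turn to (5.3). Write the nonlinearity as
$$(v\cdot\nabla)v=(v(x)\cdot\nabla)v+\operatorname{div}\bigl((v-v(x))\otimes(v-v(x))\bigr).$$
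We have $\int|z|^{3/2}|\nabla^2G_{\rho^2}|\,dz=C\rho^{-1/2}$ and $\Lambda(\rho)^2=\Gamma^2\rho^{-1/2}$. Hence (4.4) and (4.5) give, at $\sigma=\rho^2\le1$,
$$D_tQ=\Delta Q+e^{\sigma\Delta}\operatorname{curl}\operatorname{div}\Sigma+O(\Lambda(\rho)^2). \tag{5.4}$$
Moreover, $\partial_\sigma Q=\Delta Q=e^{\sigma\Delta}\operatorname{curl}\operatorname{div}(2Sv)$. It remains to bound the integral of $(\kappa(y)-\kappa(x))Sv(y)$ against the second derivatives of $G_\sigma(x-y)$.

If $h(x)=0$, then $\kappa(x)=0$ and $h(y)\le C|y-x|$. The required bound follows from (5.1).

Suppose that $h=h(x)>0$. Split the integral with a cutoff at radius $ch$, where $c$ is small enough that $d$ varies by at most a factor two on $B(x,ch)$. On this ball,
$$|\kappa(y)-\kappa(x)|\le C\kappa(x)|y-x|/h,\qquad |Sv(y)|\le C\Lambda(m).$$
The inner part is therefore at most
$$\frac{C\kappa(x)\Lambda(m)}{h\rho}=\frac{C\Gamma^2r^{1/2}d^{3/2}}{K\rho}\le\frac{C\Gamma^2m^{1/2}}{K\rho}\le\frac{CM^{1/2}}K\Lambda(\rho)^2.$$

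In the outer part, both $h(x)$ and $h(y)$ are at most $C|y-x|$. The term containing $\kappa(y)Sv(y)$ is again bounded by (5.1). In the term containing $\kappa(x)Sv(y)$, subtract $v(x)$, integrate by parts, and use $\kappa(x)\le C\Gamma|y-x|^{7/4}$. We obtain at most
$$C\Gamma^2\int|z|^{5/2}\bigl(|\nabla^3G_\sigma|+|z|^{-1}|\nabla^2G_\sigma|\bigr)\,dz=C\Lambda(\rho)^2.\qquad\text{∎}$$

We now fix this $M$ and set $c_*=1/(1020\,C_1)$.

### 5.3. The material derivative of the gradient

**Lemma 5.3.** *In the cones,*
$$|D_t\nabla v|\le C\Lambda(m)\Bigl(\frac1{\tau d}+\frac1{m^2}\Bigr).$$

*Proof.* We have
$$D_t\nabla v=-\nabla v\nabla v-\nabla^2p+\nabla\Delta v+\nabla\operatorname{div}\Sigma+\nabla f.$$
Recall that $\kappa/m^2=1/(\tau d)$ and $\Gamma^2\le C\Lambda(m)^2\le C\Lambda(m)/(\tau d)$. All terms except $\nabla^2p$ are then bounded as required, by Lemma 5.1, (4.4) and (4.6).

Fix $x$ and set $P=(v-v(x))\otimes(v-v(x))-\Sigma$. Then $-\Delta p=\operatorname{div}\operatorname{div}P-\operatorname{div}f$. Splitting the singular integral at radius $m$ gives
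$$|\nabla^2p(x)|\le\frac C{m^2}\|P(x+m\,\cdot)\|_{C^{2,1/2}(B_1)}+C\int_{|y-x|\ge m/2}\frac{|P(y)|}{|y-x|^5}\,dy+C\|f\|_{C^2}.$$
By Lemma 5.1, the first term is at most $C\Lambda(m)^2+C\kappa\Lambda(m)/m^2$. By (4.5) and (5.1),
$$|P(y)|\le C\kappa(x)\Lambda(m)+C\Gamma^2|y-x|^{3/2}$$
for every $y$. The integral therefore obeys the same bound. ∎

## 6. The Hölder bound and the energy removed

### 6.1. Closing the Hölder bound

**Proposition 6.1.** *For $K$ large, (H) implies $q\le3/4$ on $[0,t_1]$. Consequently, $v$ exists on $[0,T]$ and satisfies (H) there.*

*Proof.* Fix $x$, $t\le t_1$ and $\rho$. By (4.3), we may assume $\rho<\rho_*$. For large $\Gamma$, this gives $16M\rho\le r_1$.

Let $Y$ be the trajectory through $(x,t)$. For $s\le t$, put
$$\sigma(s)=\rho^2+\int_s^t\bigl(1+\kappa(Y(s'),s')\bigr)\,ds',\qquad \mathcal Q(s)=Q(Y(s),\sigma(s),s).$$
Let $t'$ be the largest $s\in[0,t]$ at which
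$$\sigma(s)=256\rho^2\qquad\text{or}\qquad|\mathcal Q(s)|\le\tfrac12\Lambda\bigl(\sqrt{\sigma(s)}\bigr).$$
It exists because $q(0)\le1/2$. In both cases $|\mathcal Q(t')|\le\Lambda(\rho)/2$; in the first we use (H) and $\Lambda(16\rho)=\Lambda(\rho)/2$.

For $s\in(t',t]$, we have $\sqrt{\sigma(s)}\in[\rho,16\rho]$, and (5.2) gives
$$m(Y(s),s)<M\sqrt{\sigma(s)}/16\le M\rho. \tag{6.1}$$
Thus (5.3) applies along this curve, and
$$|\mathcal Q(t)|\le\tfrac12\Lambda(\rho)+C_1(t-t')\Lambda(\rho)^2.$$
It suffices to prove that $C_1(t-t')\Lambda(\rho)\le1/4$.

*Case 1: $16M\rho\le r_{J+1}$.* Since $\sigma'\le-1$, we have $t-t'\le255\rho^2$. By the definition of $J$, $\rho^2\Lambda(\rho)\le c_*$. The choice of $c_*$ gives the bound.

*Case 2: $r_{j+1}<16M\rho\le r_j$ for a level $j$.* Here $\tau_j\Lambda(\rho)\le200M^{1/4}/K$, so it is enough to show that $t-t'\le52\tau_j$.

Suppose not. By (S1), the interval $[t-40\tau_j,t-12\tau_j]$ contains a slot of level $j$. Let $t_0$ be its initial time. By the definition of $t'$, the point $Y(t_0)$ is bad. We show that $m(Y(s),s)\ge r_j/16\ge M\rho$ for some $s\in(t',t]$, which contradicts (6.1).

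If $Y(t_0)$ is not blocked, it lies within $R_j/2$ of the initial point of a new cone $\mathsf c$. Then $d_{\mathsf c}(Y(t_0),t_0)\ge-1/4$. By Lemma 4.1, $d_{\mathsf c}\ge1/4$ along $Y$ at the midpoint of the slot. At that time $m\ge r_j/16$.

If $Y(t_0)$ is blocked by a cone $\mathsf c$ of level $i<j$, follow $Y$ from $t_0$ for a time $12\tau_j$, forward or backward, towards the midpoint of the slot of $\mathsf c$. By (S2), we do not pass this midpoint, and we remain in $[t-52\tau_j,t]$. By Lemma 4.1, we reach a point at which $d_{\mathsf c}\ge(6-5)\tau_j/\tau_i$. There
$$m\ge r_i(\tau_j/\tau_i)^2\ge r_i(\tau_j/\tau_i)^4=r_j.$$

This proves $q\le3/4$. Since $q$ is continuous, (H) holds as long as the solution exists. By (4.5), $v$ stays bounded and hence exists on $[0,T]$. ∎

### 6.2. Each cone removes the energy of an eddy

For a cone $\mathsf c$ of level $j$, let $e_{\mathsf c}=\Lambda(r_j)^2r_j^5$. Let $I$ be the union of the interiors of the slots that carry a cone.

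**Proposition 6.2.** *For $K$ large,*
$$\sum_{\mathsf c}e_{\mathsf c}\le C\mathcal D,\qquad |I|\le C\Gamma^{-4/7}\mathcal D.$$

*Proof.* Fix a cone with centre $X$, initial time $t_0$ and midpoint $t_*$. Let $\rho$ be a scale that makes $X(t_0)$ bad, so that $cr\le\rho\le r/M$. At time $t_*$ we have $m(X(t_*),t_*)\ge r$. By (5.2), the quantity $Q(X(t),\rho^2,t)$ therefore changes by at least $\Lambda(\rho)/4$ on $[t_0,t_*]$.

We compute this change from (5.4). By (H), $|\Delta Q|\le C\Lambda(\rho)/\rho^2$. By (4.1), this term contributes at most $C\Lambda(\rho)/K$. The term $O(\Lambda(\rho)^2)$ contributes at most $C\tau\Lambda(\rho)^2\le C\Lambda(\rho)/K$.

Let $\mathcal B_{\mathsf c}$ be the set of points $(y,t)$ with $t_0<t<t_*$ and $|y-X(t)|<R$ that lie in a cone of the same level as $\mathsf c$. For $t_0<t<t_*$ and $(y,t)\notin\mathcal B_{\mathsf c}$, we have
$$h(y,t)\le C|y-X(t)|.$$
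Indeed, $X(t)$ lies outside the cones of the other levels, while $h\le CR$ on the cones of the same level. By (5.1), the part of $\Sigma$ outside $\mathcal B_{\mathsf c}$ also contributes at most $C\Lambda(\rho)/K$.

For large $K$, it follows that
$$c\Lambda(\rho)\le\iint_{\mathcal B_{\mathsf c}}\kappa|Sv|\,\bigl|\nabla^2G_{\rho^2}(X(t)-y)\bigr|\,dy\,dt\le C\bigl(r^2\rho^{-7}\bigr)^{1/2}\Bigl(\iint_{\mathcal B_{\mathsf c}}\kappa|Sv|^2\Bigr)^{1/2},$$
where we used $\kappa\le Cr^2/\tau$. Thus $e_{\mathsf c}\le C\iint_{\mathcal B_{\mathsf c}}\kappa|Sv|^2$. By Lemma 4.1, the sets $\mathcal B_{\mathsf c}$ have bounded overlap. This proves the first estimate.

For the second, note that $r_j\ge(c_*/\Gamma)^{4/7}$ for every level. Hence
$$\tau_j/e_{\mathsf c}=K^{-1}\Gamma^{-3}r_j^{-17/4}\le C\Gamma^{-4/7}.\qquad\text{∎}$$

## 7. Realization of the stress

We construct one family of waves for each slot that carries a cone. Fix such a slot, with midpoint $t_*$ and parameters $r,R,\tau$. Below, $d$, $m$, $\kappa$ and $\Sigma$ refer to the cones of this slot only. Put
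$$\lambda=\lceil\tau^{-1/2}\rceil,\qquad U=r\Lambda(r).$$

### 7.1. The flow map

Let $\Phi(x,t)$ be the position at time $t_*$ of the trajectory through $(x,t)$. Then $D_t\Phi=0$ and $\det\nabla\Phi=1$.

Suppose that $d(x,t)>0$. By (4.6), $d$ increases at a rate at least $c/\tau$ as we follow the trajectory from time $t$ towards $t_*$. Since $\Lambda(m)=\Lambda(r)d^{-1/2}$, Lemma 5.1 gives, along this piece of trajectory,
$$\int|\nabla^{n+1}v|\,ds\le\frac{C\tau\Lambda(r)}{m(x,t)^n}\int_0^Cz^{-1/2}\,dz\le\frac C{K\,m(x,t)^n},\qquad n=0,1,2.$$
Differentiating the flow equation and applying Grönwall's lemma, we obtain in the cones
$$|\nabla\Phi-\mathrm{Id}|\le C/K,\qquad|\nabla^2\Phi|\le Cm^{-1},\qquad|\nabla^3\Phi|\le Cm^{-2}. \tag{7.1}$$
We now fix $K$, so large that all previous requirements hold and the first bound in (7.1) is at most $1/10$. From here on, constants may depend on this absolute number.

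### 7.2. The waves

Choose $C_2$ such that $|2Sv|\le C_2\Lambda(m)/10$ in the cones. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
$$a=\chi(\lambda m)\bigl(C_2\kappa\Lambda(m)\bigr)^{1/2},\qquad A=\nabla\Phi\Bigl(\mathrm{Id}-\frac{2Sv}{C_2\Lambda(m)}\Bigr)\nabla\Phi^T,$$
$$a_l=a\,\gamma_l(A),\qquad b_l=(\nabla\Phi)^{-1}\xi_l.$$
We have $|A-\mathrm{Id}|\le1/2$, so Lemma 2.1 gives
$$\sum_la_l^2\,b_l\otimes b_l=a^2\,\mathrm{Id}-\chi(\lambda m)^2\Sigma. \tag{7.2}$$

Note that $\kappa\Lambda(m)=KU^2d^{5/2}$. On the support of $a$ we have $m^{-2}\le\lambda^2\le C/\tau$. Lemmas 5.1 and 5.3, together with (4.6), (7.1) and $D_t\nabla\Phi=-\nabla\Phi\nabla v$, therefore give
$$|\nabla^na_l|\le CUd^{5/4}m^{-n}\ \ (n=0,1,2),\qquad|D_ta_l|\le CUd^{1/4}/\tau. \tag{7.3}$$

Set
$$Z=\frac1\lambda\sum_la_l\,\nabla\Phi^T\Omega_l(\lambda\Phi),\qquad w=\operatorname{curl}Z.$$
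For any vector field $\Omega$, we have the identity
$$\operatorname{curl}\bigl(\nabla\Phi^T\Omega(\lambda\Phi)\bigr)=\lambda(\nabla\Phi)^{-1}(\operatorname{curl}\Omega)(\lambda\Phi). \tag{7.4}$$
Hence $w=w_p+w_c$, where
$$w_p=\sum_la_l\,\psi_l(\lambda\Phi)\,b_l,\qquad w_c=\frac1\lambda\sum_l\nabla a_l\times\nabla\Phi^T\Omega_l(\lambda\Phi).$$
Since $\lambda m\ge1$ on the support of $a$, (7.1) and (7.3) yield
$$\lambda|Z|+|w|+\lambda^{-1}|\nabla w|\le CUd^{5/4},\qquad|w_c|\le\frac{CUd^{5/4}}{\lambda m}. \tag{7.5}$$

### 7.3. The remaining force

Let $u=v+w$, summing over all slots. The waves of different slots have disjoint supports by Lemma 4.1, so they do not interact. By (3.1), and up to a gradient, $u$ solves (1.1) with the additional force
$$\bigl[\partial_tw+(v\cdot\nabla)w+(w\cdot\nabla)v\bigr]-\Delta w+\operatorname{div}(w\otimes w+\Sigma). \tag{7.6}$$
We show that, for each slot and up to a gradient, (7.6) is the divergence of a matrix field supported in its cones and bounded by $C\lambda U$. This field need not be symmetric. We repeatedly use
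$$(\operatorname{curl}B)\cdot\nabla g=\operatorname{div}(B\times\nabla g),\qquad \frac{U^2d^2}{\lambda m}=\frac{U\Lambda(r)}\lambda\le\lambda U. \tag{7.7}$$

*Viscous term.* We have $\Delta w=\operatorname{div}\nabla w$, and $|\nabla w|\le C\lambda U$ by (7.5).

*Transport terms.* The one-form $\nabla\Phi^T\Omega_l(\lambda\Phi)$ is Lie transported by $v$. Therefore
$$\partial_tw+(v\cdot\nabla)w+(w\cdot\nabla)v=\operatorname{curl}\Bigl(\frac1\lambda\sum_lD_ta_l\,\nabla\Phi^T\Omega_l(\lambda\Phi)\Bigr)+2(w\cdot\nabla)v.$$
By (7.3), the field under the curl is at most $CU/(\lambda\tau)\le C\lambda U$. By (7.7), the last term is the divergence of a field bounded by
$$C|Z||\nabla v|\le CU\Lambda(r)d^{3/4}/\lambda\le C\lambda U.$$

*Corrector.* By (7.5) and (7.7),
$$|w\otimes w-w_p\otimes w_p|\le\frac{CU^2d^{5/2}}{\lambda m}\le C\lambda U.$$

*Principal term.* The functions $\psi_l$ have disjoint supports, so (7.2) gives
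$$w_p\otimes w_p+\Sigma=a^2\,\mathrm{Id}+\bigl(1-\chi(\lambda m)^2\bigr)\Sigma+\sum_la_l^2\,(\psi_l^2-1)(\lambda\Phi)\,b_l\otimes b_l.$$
The first term contributes a gradient. The second is supported where $\lambda m\le2$. By (7.7), it is at most $CU^2d^{5/2}\le C\lambda U$.

For the third term, (7.4) gives $(\psi_l^2-1)(\lambda\Phi)b_l=\lambda^{-1}\operatorname{curl}\bigl(\nabla\Phi^T\Theta_l(\lambda\Phi)\bigr)$. Its divergence is therefore
$$\frac1\lambda\sum_l\operatorname{curl}\bigl(\nabla\Phi^T\Theta_l(\lambda\Phi)\bigr)\cdot\nabla(a_l^2b_l).$$
By (7.7), this is the divergence of a field bounded by $CU^2d^{5/2}/(\lambda m)\le C\lambda U$.

### 7.4. Proof of Theorem 3.1

Let $\eta$ be the Leray projection of (7.6). We have shown that $\eta=\Pi\operatorname{div}\mathsf E$, where $\mathsf E$ is supported in the cones and $|\mathsf E|\le C\lambda U$ on each of them.

A cone has measure at most $Cr^3\tau$. Moreover, $\lambda^2\tau\le C$ and $U^2r^3=e_{\mathsf c}$. By Proposition 6.2,
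$$\|\eta\|_{\mathbb X}^2\le\|\mathsf E\|_{L^2_{t,x}}^2\le C\sum_{\mathsf c}\lambda^2U^2r^3\tau\le C\sum_{\mathsf c}e_{\mathsf c}\le C\mathcal D.$$
In the same way, (7.5) and $\lambda^{-2}\le\tau\le\Gamma^{-1}$ give the last estimate in (3.2). The bound on $|I|$ is in Proposition 6.2, and $Z$ and $\eta$ vanish for $t\notin I$.

It remains to check regularity. We have $v\in L^2_tH^4_x\cap H^1_tH^2_x$ and $\Phi\in L^\infty_tH^4_x$. On the support of $a$, the function $d$ is bounded away from zero. Hence $Z\in L^2_tH^3_x\cap H^1_tH^1_x$, and the waves of each slot vanish near its endpoints. Thus $u\in L^2_tH^2_x\cap H^1_tL^2_x$ is a strong solution, and $\eta\in L^2(0,T;\mathbf L^2)$. ∎

## 8. Further results, remarks and open problems

### 8.1. The Cahn–Hilliard–Navier–Stokes system

Consider the system of [HMW], with $\nu=1$:
$$\begin{cases}\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=\mu\nabla\phi+f_u,\qquad\operatorname{div}u=0,\\ \partial_t\phi+u\cdot\nabla\phi=\Delta\mu+f_\phi,\qquad\mu=-\Delta\phi+\phi^3-\phi.\end{cases} \tag{8.1}$$
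Its energy is
$$\mathscr E=\int\Bigl(\tfrac12|u|^2+\tfrac12|\nabla\phi|^2+\tfrac14(\phi^2-1)^2\Bigr)dx.$$
The defect of a weak solution is
$$\mathfrak D(u,\phi)=\mathscr E(0)-\mathscr E(T)+\int_0^T\Bigl(\langle f_u,u\rangle+\langle f_\phi,\mu\rangle-\|\nabla u\|_{L^2}^2-\|\nabla\mu\|_{L^2}^2\Bigr)dt.$$

**Theorem 8.1.** *Let the data and forces in (8.1) be smooth and have zero mean. There are a weak solution $(u,\phi)$ satisfying the energy inequality, sets $I_n$ with $|I_n|\to0$, and corrections $(\eta_u^n,\eta_\phi^n)\in L^2(0,T;\mathbf L^2\times H^1)$ with zero mean, vanishing for $t\notin I_n$, such that the corrected systems have strong solutions on $[0,T]$. These converge to $(u,\phi)$ in $L^2_{t,x}$, and*
$$\eta_\phi^n\to0\ \text{ in }L^2_{t,x},\qquad\limsup_{n\to\infty}\|\eta_u^n\|_{\mathbb X}^2\le C_*\,\mathfrak D(u,\phi).$$

*Proof.* Solve (3.1) with $f=f_u-\operatorname{div}(\nabla\phi\otimes\nabla\phi)$, coupled to
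$$\partial_t\phi+\Delta^2\phi=H:=-\operatorname{div}(v\phi)+\Delta(\phi^3-\phi)+f_\phi.$$
This $f$ differs from $f_u+\mu\nabla\phi$ by a gradient. The energy identity holds with the additional dissipation $2\int\kappa|Sv|^2$. It bounds $\mathcal D$, $\|v\|_{L^2}$ and $\|\phi\|_{H^1}$ uniformly in $\Gamma$. We need to verify (4.4).

The smoothing of $e^{-t\Delta^2}$ shows that a bound on $H$ in $L^\infty_tH^{k}_x$ gives a bound on $\phi$ in $L^\infty_tH^s_x$ for every $s<k+4$. We apply this three times.

1. The energy bounds $H$ in $L^\infty_tH^{-2}_x$. Thus $\phi$ is bounded in $H^s$ for $s<2$, and hence in $L^\infty$.
2. Then $H$ is bounded in $L^\infty_tH^{-1}_x$. Thus $\phi$ is bounded in $H^s$ for $s<3$, and hence in $C^1$.
3. Then $H$ is bounded in $L^\infty_tL^2_x$. Thus $\phi$ is bounded in $H^s$ for $s<4$, and hence in $C^2$.

Under (H), estimate (4.5) gives $\|H\|_{L^\infty}\le C'\Gamma$, where $C'$ denotes constants depending on the data. The Hölder smoothing of $e^{-t\Delta^2}$ then gives, successively,
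$$\|\phi\|_{C^3}\le C'\Gamma,\qquad \|H\|_{C^{3/4}}\le C'\Gamma,\qquad \|\phi\|_{C^4}\le C'\Gamma.$$
Therefore $\|f\|_{C^2}\le C'\Gamma\le\Gamma^2$ for large $\Gamma$, and Sections 4–7 apply.

The pair $(v+w,\phi)$ is a strong solution of (8.1) with corrections $\eta_u=\eta$ and $\eta_\phi=w\cdot\nabla\phi$. By (3.2) and the $C^1$ bound on $\phi$, we have $\eta_\phi\to0$ in $L^2_{t,x}$. The phases are relatively compact in $C([0,T];H^s)$ for $s<4$. Along a subsequence, $f$ therefore converges strongly in $L^2_{t,x}$, and $\mu$ converges strongly in $C([0,T];H^1)$. We pass to the limit in the energy identity as in Section 3. ∎

### 8.2. An open problem: removing the energy defect

We have not shown that $\mathcal S$ is dense in $\mathbb X$. By Corollary 1.2, the only possible obstruction is an open set of forces, each of which admits a Leray–Hopf solution with positive defect.

In our construction the force creates the waves, so its cost is comparable to the energy that they remove. To do better, the waves would have to grow from small seeds by drawing on the strain of the flow. If this allowed the constant $C_*$ to be made arbitrarily small, the three statements of Theorem 1.3 would hold unconditionally.
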